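\documentclass[12pt]{article}

\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue,linktocpage=true]{hyperref}
\usepackage{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Density of wave fronts\\ without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that all geodesic wave fronts become dense for a \(C^\infty\)-generic metric on a closed manifold of any dimension, provided that the fundamental group surjects onto a non-elementary hyperbolic group with infinite abelianization. This establishes the generic density conjecture of Kang and Knill for these manifolds. On closed surfaces of non-positive Euler characteristic, we prove that density holds for every metric. In both cases, the gaps between the lengths of geodesics joining two points tend to zero, uniformly in the points.
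\end{abstract}

\tableofcontents

\section{Introduction}

In 1951, Serre \cite{Serre} proved that any two points of a closed Riemannian manifold \(M\) are joined by infinitely many geodesics. It is natural to ask how the lengths of these geodesics are distributed. Upper bounds for the \(k\)-th length, valid for all metrics, were found by Nabutovsky-Rotman \cite{NR}. A finer question is whether the lengths eventually come close to every real number. This question is closely related to the behavior of the \emph{wave fronts}
\[
W_t(p):=\{\exp_p(tv): v\in T_pM,\ |v|=1\}.
\]
We say that \(W_t(p)\) \emph{becomes dense} if every nonempty open subset of \(M\) meets \(W_t(p)\) for all sufficiently large \(t\). Note that this is a condition on every large time, and not on the union of the fronts.

Wave fronts on the round sphere never become dense. In negative curvature they always do, as a consequence of the mixing of the geodesic flow (see \cites{Margulis,EM}), and in that setting topological mixing is tied to the non-arithmeticity of the length spectrum \cite{Dalbo}. In 2025, Kang-Knill \cite{KK} proved that wave fronts become dense on flat tori and on some related flat spaces. They conjectured that on a generic Riemannian manifold of dimension at least \(2\), the wave front of every point becomes dense. The methods just mentioned need either a hyperbolic or an explicitly solvable geodesic flow, and a general metric has neither.

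In this paper, we prove the conjecture for a class of closed manifolds which is defined by the fundamental group alone, and which has members in every dimension at least \(2\). All manifolds are connected, and all metrics are smooth. We call a metric \emph{gapless} if for every \(\eps>0\) there is a \(T\) such that, for all \(p,q\in M\) and all \(t\geq T\), some geodesic from \(p\) to \(q\) has length in \((t-\eps,t+\eps)\). For a gapless metric, all wave fronts become dense, uniformly in \(p\) (Lemma \ref{gapless implies dense}).

\begin{thm*}
(Theorem \ref{generic theorem}) Let \(M\) be a closed manifold whose fundamental group surjects onto a non-elementary hyperbolic group with infinite abelianization. Then the gapless metrics form a residual set in the \(C^\infty\) topology. In particular, for a generic metric on \(M\), the wave front of every point becomes dense.
\end{thm*}

The hypothesis holds whenever \(\pi_1(M)\) surjects onto the free group of rank \(2\). Examples are the product of any closed manifold with an orientable surface of genus at least \(2\), and the connected sum of any two closed manifolds of dimension at least \(3\) with positive first Betti numbers. It also holds if \(b_1(M)>0\) and \(M\) admits some negatively curved metric. The generic metrics in the theorem range over all metrics on \(M\), with arbitrary curvature and conjugate points.

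The main ingredient is a criterion which applies to an individual metric, and which is stable under \(C^0\)-small perturbations:

\begin{thm*}
(Theorem \ref{criterion}) Let \((M,g)\) be a closed Riemannian manifold, and let \(\Gamma\) be a hyperbolic quotient of \(\pi_1(M)\). If two elements of \(\Gamma\) of infinite order have stable lengths with irrational ratio, then \(g\) is gapless.
\end{thm*}

In dimension \(2\), no genericity is needed, and the torus and the Klein bottle can be included:

\begin{thm*}
(Theorem \ref{surface theorem}) Every metric on a closed surface of non-positive Euler characteristic is gapless. In particular, all of its wave fronts become dense.
\end{thm*}

We do not prove the conjecture in full. Our method only sees geodesics which are minimizing in a covering space, so it says nothing when \(\pi_1(M)\) is finite. We also do not treat tori of dimension at least \(3\), or manifolds with boundary.

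Here is an outline of the proof of Theorem \ref{generic theorem}. We pass to the covering space with deck group \(\Gamma\), and study the distance from \(a^np\) to \(b^mq\) for \(a,b\in\Gamma\). Hyperbolicity of the group determines this distance only up to a bounded error, which is too crude for our purpose. However, the error can be computed exactly from two sequences of functions on a compact set, and these sequences evolve by non-expanding operators. They are therefore asymptotically almost periodic. Trading an almost period of one sequence for an almost period of the other changes the distance very little, and if the ratio of the stable lengths is irrational, then repeated trades produce an unbounded drift. Finally, to make the ratio irrational, we stretch the metric in the directions transverse to a calibrating \(1\)-form.

The study of geodesics which minimize in a covering space goes back to Morse \cite{Morse} and Hedlund \cite{Hedlund}. It was developed by Bangert \cites{Bangert1,Bangert2} and Mather \cite{Mather}, among others. Lemmas \ref{closed minimizers} and \ref{barrier} below belong to this classical theory, and we include their short proofs. That precompact orbits of non-expanding maps are asymptotically almost periodic is a well-known principle, see for example \cite{DS}. The calibrating form is provided by a theorem of Fathi-Siconolfi \cite{FS}.

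Section \ref{section preliminaries} fixes terminology and states the results that we quote. Section \ref{section criterion} proves the criterion, and Section \ref{section generic} shows that it is satisfied by a dense set of metrics. Section \ref{section surfaces}, which is independent of the previous two, deals with surfaces.

\section{Preliminaries}\label{section preliminaries}

This section relates wave fronts to distances in covering spaces, and collects the facts we need about hyperbolic groups and calibrations. Throughout, \(M\) is a closed manifold.

\subsection{Gaps and wave fronts}

\begin{defn}
Let \(\eps>0\). A metric on \(M\) is \emph{\(\eps\)-gapless} if there is a \(T\) such that for all \(p,q\in M\) and all \(t\geq T\), some geodesic from \(p\) to \(q\) has length \(L\) with \(|L-t|<\eps\). It is \emph{gapless} if it is \(\eps\)-gapless for every \(\eps>0\).
\end{defn}

\begin{lem}\label{gapless implies dense}
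If a metric is \(\eps\)-gapless, then there is a \(T\) such that for all \(p\in M\) and all \(t\geq T\), the front \(W_t(p)\) meets every open ball of radius \(\eps\).
\end{lem}
\begin{proof}
Let \(c:\R\to M\) be a unit speed geodesic with \(c(0)=p\) and \(c(L)=q\), where \(|L-t|<\eps\). Then \(c(t)\in W_t(p)\) is at distance less than \(\eps\) from \(q\).
\end{proof}

All our geodesics are obtained in the following way. If \(X\to M\) is a connected Riemannian covering, then \(X\) is complete, so the distance between two points of \(X\) is the length of a geodesic between their images in \(M\). We may therefore prove that a metric is \(\eps\)-gapless by exhibiting suitable distances in \(X\).

\subsection{Hyperbolic quotients}\label{section hyperbolic}

Let \(\pi_1(M)\to\Gamma\) be a surjection onto a hyperbolic group, let \(X\to M\) be the corresponding regular covering, and fix \(o\in X\). A metric \(g\) on \(M\) lifts to \(X\), and we write \(d_g\) for the resulting distance. The \emph{stable length} of \(h\in\Gamma\) is
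\[
\ell_g(h):=\lim_{n\to\infty}\frac{d_g(o,h^no)}{n}=\inf_{n\geq1}\frac{d_g(o,h^no)}{n}.
\]
It does not depend on \(o\), and \(\ell_g(h^n)=|n|\ell_g(h)\). If \(\lambda^{-2}g\leq g'\leq\lambda^2g\), then the distances and stable lengths of \(g\) and \(g'\) differ by a factor of at most \(\lambda\). So they depend continuously on the metric in the \(C^0\) topology.

The group \(\Gamma\) acts properly and cocompactly on \((X,d_g)\), which is therefore a proper Gromov hyperbolic geodesic space. We use the following standard facts, see \cite{BH}*{Chapters III.H and III.\(\Gamma\)} and \cite{GH}*{Chapters 5, 7, 8}.
\begin{enumerate}
\item[(H1)] (Morse lemma) Two quasi-geodesic segments with the same endpoints are at Hausdorff distance bounded in terms of the quasi-geodesic constants. Two quasi-geodesic rays with the same endpoint in \(\partial X\) are at finite Hausdorff distance.
\item[(H2)] If \(h\in\Gamma\) has infinite order, then \(n\mapsto h^no\) is a quasi-geodesic. In particular, \(\ell_g(h)>0\), and \(h^no\) converges to two distinct points \(h^{\pm\infty}\in\partial X\) as \(n\to\pm\infty\).
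\item[(H3)] For distinct \(\xi,\xi'\in\partial X\), there is an \(R\) with the following property. If \(x_i\to\xi\) and \(y_i\to\xi'\), then for all large \(i\), every minimizing geodesic from \(x_i\) to \(y_i\) passes within \(R\) of \(o\).
\item[(H4)] If \(\Gamma\) is non-elementary, then it contains a free group of rank \(2\).
\end{enumerate}

Given \(g\), we write \(\mathcal{N}(g)\) for the set of metrics \(g'\) with \(g/2\leq g'\leq 2g\). Minimizing geodesics in \(X\) for metrics in \(\mathcal{N}(g)\) are quasi-geodesics for \(d_g\), with constants independent of the metric. So (H1) applies to all of them at once.

\subsection{Calibrations}

The theorem of Fathi-Siconolfi \cite{FS} says the following. Let \(H:T^*M\to\R\) be smooth and fiberwise superlinear, with positive definite fiberwise Hessian. If the inequality \(H(x,du)\leq c\) holds almost everywhere for some Lipschitz function \(u\), then it holds everywhere for some \(C^1\) function \(u\). We need one standard consequence.

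\begin{lem}\label{calibration}
Let \(g\) be a metric on \(M\), and let \(\alpha\in H^1(M;\R)\) satisfy \(\alpha(\gamma)\leq\length_g(\gamma)\) for all loops \(\gamma\). Then there are a smooth closed form \(\eta_0\) representing \(\alpha\) and a \(C^1\) function \(u\), such that the continuous form \(\eta:=\eta_0+du\) satisfies \(|\eta|_g\leq1\) everywhere.
\end{lem}
\begin{proof}
Choose any \(\eta_0\) and a point \(x_0\). Let \(u_0(x)\) be the infimum of \(\length_g(c)-\int_c\eta_0\) over all piecewise smooth paths \(c\) from \(x_0\) to \(x\). Closing up \(c\) by a fixed path shows that this infimum is finite. For any path \(c\) from \(x\) to \(y\), we have
\[
u_0(y)-u_0(x)\leq\length_g(c)-\int_c\eta_0.
\]
So \(u_0\) is Lipschitz, and \(|\eta_0+du_0|_g\leq1\) almost everywhere. Now apply the theorem of Fathi-Siconolfi to \(H(x,\xi)=|\eta_0+\xi|_g^2\) and \(c=1\).
\end{proof}

\section{A criterion for small gaps}\label{section criterion}

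We keep the notation of Section \ref{section hyperbolic}. Our goal here is the following statement.

\begin{thm}\label{criterion}
Let \(a,b\in\Gamma\) have infinite order, and let \(g\) be a metric on \(M\) such that \(\ell_g(a)/\ell_g(b)\) is irrational. Then for every \(\eps>0\), all metrics in some \(C^0\)-neighborhood of \(g\) are \(\eps\)-gapless. In particular, \(g\) is gapless.
\end{thm}

We fix \(a,b,g\) as in the theorem until the end of the section.

\subsection{Cutting geodesics at a ball}

\begin{lem}\label{ball lemma}
There is a closed \(d_g\)-ball \(B\) around \(o\) such that for every compact \(K\subset X\), there is an \(N\) with the following property. Let \(g'\in\mathcal{N}(g)\), let \(x,y\in K\), and let \(n,m\geq N\). Then \(B\) meets every minimizing \(g'\)-geodesic from \(a^nx\) to \(a^{-m}y\), from \(b^nx\) to \(b^{-m}y\), or from \(a^nx\) to \(b^my\).
\end{lem}
\begin{proof}
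We first check that \(a^{+\infty}\neq b^{+\infty}\). Otherwise, by (H1) and (H2), there are integers \(m(n)\) such that \(d_g(a^no,b^{m(n)}o)\) is bounded for \(n\geq0\). The elements \(b^{-m(n)}a^n\) then lie in a finite set, so two of them coincide. This gives \(a^i=b^j\) with \(i\neq0\), and hence \(|i|\ell_g(a)=|j|\ell_g(b)\), contrary to our assumption.

Let \(R\) be a constant given by (H3) which works for the three pairs \((a^{+\infty},a^{-\infty})\), \((b^{+\infty},b^{-\infty})\), and \((a^{+\infty},b^{+\infty})\). For any sequence \(x_i\in K\) and any \(n_i\to\pm\infty\), the points \(a^{n_i}x_i\) stay at bounded distance from \(a^{n_i}o\), so they converge to \(a^{\pm\infty}\). The same holds for \(b\). It follows that for \(n,m\) larger than some \(N\), the minimizing \(g\)-geodesics between the indicated points pass within \(R\) of \(o\). By (H1), the minimizing \(g'\)-geodesics pass within \(R+R'\) of \(o\), where \(R'\) depends only on \(g\). We let \(B\) be the ball of radius \(R+R'\).
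\end{proof}

Fix a compact set \(K\subset X\) which contains \(B\) and surjects onto \(M\), and let \(N\geq1\) be given by Lemma \ref{ball lemma}.

\subsection{The error terms}

In this subsection, we fix \(g'\in\mathcal{N}(g)\), and abbreviate \(d:=d_{g'}\) and \(\ell:=\ell_{g'}\).

\begin{defn}
For \(h\in\{a,b\}\) and \(n\geq N\), define \(f^h_n:K\times B\to\R\) by
\[
f^h_n(p,y):=d(h^np,y)-n\ell(h).
\]
We write \(\|\cdot\|\) for the supremum norm on \(K\times B\).
\end{defn}

\begin{lem}\label{error terms}
The functions \(f^h_n\) have the following properties.
\begin{enumerate}
\item They are bounded independently of \(n\), and are \(1\)-Lipschitz in each variable.
\item For \(n,n',i\geq N\), we have \(\|f^h_{n+i}-f^h_{n'+i}\|\leq\|f^h_n-f^h_{n'}\|\).
\item For \(p,q\in K\) and \(n,m\geq N\), we have
\begin{equation}\label{distance formula}
d(a^np,b^mq)=n\ell(a)+m\ell(b)+\min_{y\in B}\left(f^a_n(p,y)+f^b_m(q,y)\right).
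\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let \(D_n:=d(o,h^no)\), and let \(\rho\) be the \(d\)-diameter of \(B\). We have \(D_n\geq n\ell(h)\). A minimizing geodesic from \(h^no\) to \(h^{-m}o\) meets \(B\), so \(D_{n+m}\geq D_n+D_m-2\rho\) for \(n,m\geq N\). By induction, \(D_{in}\geq i(D_n-2\rho)\) for \(i\geq1\). Dividing by \(i\) and letting \(i\to\infty\), we get \(n\ell(h)\geq D_n-2\rho\). Thus \(D_n-n\ell(h)\) is bounded, and \(f^h_n\) differs from it by at most twice the diameter of \(K\). The Lipschitz property is clear.

For (2), note that \(d(h^{n+i}p,y)=d(h^np,h^{-i}y)\), and that a geodesic realizing the latter distance meets \(B\). Therefore
\[
f^h_{n+i}(p,y)=\min_{x\in B}\left(f^h_n(p,x)+d(x,h^{-i}y)-i\ell(h)\right).
\]
The same formula holds with \(n'\) in place of \(n\), and the two minima differ by at most \(\|f^h_n-f^h_{n'}\|\).

Part (3) holds because a minimizing geodesic from \(a^np\) to \(b^mq\) meets \(B\).
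\end{proof}

The next proposition shows that finitely many strict inequalities are enough to control all large times.

\begin{prop}\label{certificate}
Let \(\eps>0\). Suppose that there are integers \(j,j'\geq N\) and \(u,v\geq1\) such that
\begin{equation}\label{certificate inequalities}
\|f^a_{j+u}-f^a_j\|<\frac{\eps}{3},\qquad
\|f^b_{j'+v}-f^b_{j'}\|<\frac{\eps}{3},\qquad
0<|u\ell(a)-v\ell(b)|<\frac{\eps}{3}.
\end{equation}
Then \(g'\) is \(\eps\)-gapless.
\end{prop}
\begin{proof}
Write \(\Delta:=u\ell(a)-v\ell(b)\) and \(N_1:=\max(j,j')+N\). For \(p,q\in K\), let
\[
D(n,m):=d(a^np,b^mq).
\]
Each \(D(n,m)\) is the length of a geodesic between the images of \(p\) and \(q\) in \(M\). None of the constants chosen below depends on \(p\) or \(q\).

By Lemma \ref{error terms}(2), for all \(n,m\geq N_1\), we have \(\|f^a_{n+u}-f^a_n\|<\eps/3\) and \(\|f^b_{m+v}-f^b_m\|<\eps/3\). Formula \eqref{distance formula} then gives
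\begin{equation}\label{small step}
|D(n+u,m)-D(n,m+v)|<\eps\qquad\text{for all }n,m\geq N_1.
\end{equation}
By Lemma \ref{error terms}(1) and (3), there is a \(C\) such that
\begin{equation}\label{bounded error}
|D(n,m)-n\ell(a)-m\ell(b)|\leq C\qquad\text{for all }n,m\geq N_1.
\end{equation}
Since \(\Delta\neq0\), we can choose an integer \(J\) with \(J|\Delta|>2C+2\ell(a)\).

For \(n\geq N_1\) and \(0\leq i\leq J\), consider
\[
D_i:=D(n+iu,\,N_1+(J-i)v).
\]
By \eqref{small step}, consecutive terms of this sequence differ by less than \(\eps\). By \eqref{bounded error}, \(D_i\) is within \(C\) of \(\mu_n+(i-J/2)\Delta\), where
\[
\mu_n:=n\ell(a)+(N_1+Jv)\ell(b)+J\Delta/2.
\]
Given any \(t\geq\mu_{N_1}\), choose \(n\geq N_1\) with \(|\mu_n-t|\leq\ell(a)\). By the choice of \(J\), the numbers \(D_0\) and \(D_J\) lie on opposite sides of \(t\). Hence \(|D_i-t|<\eps\) for some \(i\). As \(K\) surjects onto \(M\), this proves the proposition with \(T=\mu_{N_1}\).
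\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
We first take \(g'=g\). Let \(m(n):=\lfloor n\ell_g(a)/\ell_g(b)\rfloor\), and for large \(n\), consider the triples
\[
\left(f^a_n,\ f^b_{m(n)},\ n\ell_g(a)-m(n)\ell_g(b)\right).
\]
The last entry lies in \([0,\ell_g(b))\). By Lemma \ref{error terms}(1) and the Arzel\`a-Ascoli theorem, a subsequence of these triples converges. So there are indices \(j<n\), with \(j\geq N\) and \(N\leq m(j)<m(n)\), whose triples differ by less than \(\eps/3\) in each entry. Put \(j':=m(j)\), \(u:=n-j\), and \(v:=m(n)-m(j)\). The number \(u\ell_g(a)-v\ell_g(b)\) is nonzero because the ratio of the stable lengths is irrational. Thus \eqref{certificate inequalities} holds for \(g\).

The sets \(B,K\) and the integer \(N\) are the same for all metrics in \(\mathcal{N}(g)\). For fixed \(j,j',u,v\), the three quantities in \eqref{certificate inequalities} depend continuously on the metric in the \(C^0\) topology. So \eqref{certificate inequalities} holds for every \(g'\) in a \(C^0\)-neighborhood of \(g\), and Proposition \ref{certificate} applies to each of them.
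\end{proof}

\section{Generic metrics}\label{section generic}

We now assume that \(\Gamma\) is non-elementary and has infinite abelianization, and show that the hypothesis of Theorem \ref{criterion} can be achieved by a \(C^\infty\)-small perturbation. A minimizing geodesic between far apart powers of an element need not be periodic, and its projection might be dense in \(M\). So it is not clear that a perturbation supported in a small ball can affect two elements differently. We use a global perturbation instead.

\subsection{Changing a ratio of stable lengths}

\begin{prop}\label{ratio changes}
For every metric \(g\) on \(M\), there are elements \(a,b\in\Gamma\) of infinite order and a smooth symmetric \(2\)-tensor \(k\) on \(M\), such that the metrics \(g_s:=g+sk\) satisfy
\[
\frac{\ell_{g_s}(a)}{\ell_{g_s}(b)}<\frac{\ell_g(a)}{\ell_g(b)}
\]
for all sufficiently small \(s>0\).
\end{prop}

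\begin{proof}
Choose a nonzero homomorphism \(\alpha:\Gamma\to\R\), which we also view as a class in \(H^1(M;\R)\). The supremum of \(\alpha(\gamma)/\length_g(\gamma)\) over nonconstant loops \(\gamma\) is positive and finite, and we rescale \(\alpha\) so that it equals \(1\). Let \(\eta\) be given by Lemma \ref{calibration}. Its pullback to \(X\) is the differential of a \(C^1\) function \(U\), which is \(1\)-Lipschitz for \(d_g\) and satisfies
\[
U(hx)=U(x)+\alpha(h)\qquad\text{for all }h\in\Gamma,\ x\in X.
\]
For a \(C^1\) curve \(c:[0,L]\to X\) parametrized by \(g\)-arclength, we write \(\varphi_c:=(U\circ c)'=\eta(c')\). This is a continuous function with values in \([-1,1]\).

\emph{Step 1: the element \(b\).} By (H4), there is a \(b\in\Gamma\) of infinite order which is a commutator, so that \(\alpha(b)=0\). We claim that there are a \(\kappa\in(0,1)\) and a \(C^1\)-neighborhood \(\mathcal{V}\) of \(g\) with the following property. If \(g'\in\mathcal{V}\) and \(n\geq1\), and \(c:[0,L]\to X\) is a minimizing \(g'\)-geodesic from \(o\) to \(b^no\), parametrized by \(g\)-arclength, then
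\begin{equation}\label{uncalibrated}
\int_0^L(1-\varphi_c^2)\geq\kappa L-1.
\end{equation}

Choose \(\mathcal{V}\subset\mathcal{N}(g)\) so small that geodesics of metrics in \(\mathcal{V}\) have geodesic curvature at most \(1\) with respect to \(g\). Since \(\eta\) is uniformly continuous on the unit tangent bundle of \((M,g)\), there is a \(\tau\in(0,1]\) such that for all these geodesics,
\[
|\varphi_c(t)-\varphi_c(t')|\leq\frac{1}{10}\qquad\text{whenever }|t-t'|\leq\tau.
\]
By (H1) and (H2), there is a \(C_0\geq1\), independent of \(g'\) and \(n\), such that \(c\) stays within \(d_g\)-distance \(C_0\) of the orbit \(\{b^io:i\in\Z\}\). The function \(U\) is constant on this orbit, so \(U\circ c\) oscillates by at most \(2C_0\). By the mean value theorem, every subinterval of \([0,L]\) of length \(5C_0\) contains a point at which \(|\varphi_c|\leq2/5\). It therefore contains an interval of length \(\tau\) on which \(|\varphi_c|\leq1/2\). So the integral in \eqref{uncalibrated} is at least \(\frac34\tau\lfloor L/(5C_0)\rfloor\), and the claim holds with \(\kappa:=3\tau/(20C_0)\).

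\emph{Step 2: the tensor \(k\).} Let \(\delta:=\kappa/6\). By uniform approximation, there is a smooth symmetric \(2\)-tensor \(k\) with
\[
g-\eta\otimes\eta\ \leq\ k\ \leq\ g-\eta\otimes\eta+\delta g.
\]
In particular, \(0\leq k\leq2g\). Let \(0<s\leq1/2\) be small enough that \(g_s\in\mathcal{V}\). We will use that \(1+y/3\leq\sqrt{1+y}\leq1+y/2\) for \(0\leq y\leq1\).

Apply Step 1 to a minimizing \(g_s\)-geodesic \(c\) from \(o\) to \(b^no\). Its \(g\)-length \(L\) is at least \(d_g(o,b^no)\), so
\[
d_{g_s}(o,b^no)=\int_0^L\sqrt{1+sk(c',c')}\ \geq\ L+\frac{s}{3}(\kappa L-1)\ \geq\ \left(1+\frac{s\kappa}{3}\right)d_g(o,b^no)-1.
\]
Dividing by \(n\) and passing to the limit, we obtain
\begin{equation}\label{b grows}
\ell_{g_s}(b)\geq\left(1+\frac{s\kappa}{3}\right)\ell_g(b).
\end{equation}

\emph{Step 3: the element \(a\).} By our normalization, there is a loop \(\gamma\) with \(\alpha(\gamma)\geq(1-\delta)\length_g(\gamma)>0\). A lift of \(\gamma\) joins some \(x\in X\) to \(ax\), for some \(a\in\Gamma\). Then \(\alpha(a)=\alpha(\gamma)>0\), so \(a\) has infinite order. Also \(\ell_g(a)\leq\length_g(\gamma)\), so
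\[
\alpha(a)\geq(1-\delta)\ell_g(a).
\]
Let \(c:[0,L]\to X\) be a unit speed minimizing \(g\)-geodesic from \(o\) to \(a^no\). Since \(1-\varphi_c^2\leq2(1-\varphi_c)\) and \(\int_0^L\varphi_c=n\alpha(a)\), we have
\[
d_{g_s}(o,a^no)\ \leq\ L+\frac{s}{2}\int_0^Lk(c',c')\ \leq\ L+s(L-n\alpha(a))+\frac{s\delta}{2}L.
\]
Here \(L/n\to\ell_g(a)\) as \(n\to\infty\). Hence
\begin{equation}\label{a grows less}
\ell_{g_s}(a)\leq\left(1+\frac{3s\delta}{2}\right)\ell_g(a)=\left(1+\frac{s\kappa}{4}\right)\ell_g(a).
\end{equation}
Comparing \eqref{b grows} with \eqref{a grows less} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{generic theorem}
Let \(M\) be a closed manifold whose fundamental group surjects onto a non-elementary hyperbolic group with infinite abelianization. For every \(\eps>0\), there is a \(C^0\)-open and \(C^\infty\)-dense set of \(\eps\)-gapless metrics on \(M\). Consequently, for a \(C^\infty\)-residual set of metrics, the metric is gapless and the wave front of every point becomes dense.
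\end{thm}
\begin{proof}
Let \(\mathcal{I}\) be the set of metrics for which some two elements of \(\Gamma\) of infinite order have stable lengths with irrational ratio. Given any \(g\), let \(a,b,g_s\) be as in Proposition \ref{ratio changes}. The function \(s\mapsto\ell_{g_s}(a)/\ell_{g_s}(b)\) is continuous, and it is not constant on any interval \([0,s_0]\) with \(s_0>0\). By the intermediate value theorem, it takes irrational values for arbitrarily small \(s\). So \(\mathcal{I}\) is \(C^\infty\)-dense.

Let \(\mathcal{U}_\eps\) be the \(C^0\)-interior of the set of \(\eps\)-gapless metrics. By Theorem \ref{criterion}, \(\mathcal{U}_\eps\) contains \(\mathcal{I}\). Thus it is open and dense in the \(C^\infty\) topology. The residual set \(\bigcap_{n\geq1}\mathcal{U}_{1/n}\) consists of gapless metrics, and Lemma \ref{gapless implies dense} gives the statement about wave fronts.
\end{proof}

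\section{Surfaces}\label{section surfaces}

On a surface, curves which cross can be cut and reglued. This takes the place of both hyperbolicity and genericity, and leads to the following result.

\begin{thm}\label{surface theorem}
Every metric on a closed surface \(M\) with \(\chi(M)\leq0\) is gapless. In particular, the wave front of every point becomes dense.
\end{thm}

The surface \(M\) is covered by a closed orientable surface of genus at least \(1\). If the genus is \(1\), let \(\Sigma\) be this torus. Otherwise, let \(\Sigma\) be the further covering which corresponds to the fundamental group of an embedded one-holed torus, so that \(\Sigma\) is diffeomorphic to a once-punctured torus. In both cases, the metric of \(M\) lifts to a complete metric on \(\Sigma\), and \(H_1(\Sigma;\Z)=\Z^2\). Let \(X\to\Sigma\) be the covering with deck group \(\Z^2\). We write \(d\) for the distance on \(X\), and write the action of \(\Z^2\) additively.

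\subsection{Closed minimizers}

For \(v\in\Z^2\), let \(\ell(v)\) be the infimum of the total lengths of finite unions of oriented closed curves in \(\Sigma\) representing \(v\). Clearly, \(\ell(-v)=\ell(v)\).

\begin{lem}\label{closed minimizers}
Let \(a\in\Z^2\) be primitive.
\begin{enumerate}
\item We have \(\ell(na)=|n|\ell(a)\) for all \(n\in\Z\), and \(\ell(a)>0\) is the length of a simple closed geodesic \(\gamma_a\) in the class \(a\).
\item If \(a'\) is primitive and linearly independent of \(a\), then \(\ell(a+a')<\ell(a)+\ell(a')\).
\end{enumerate}
\end{lem}
\begin{proof}
Take a union of closed curves representing \(na\), with \(n\geq1\). We put it in general position, and resolve all crossings compatibly with the orientations. At the cost of an arbitrarily small increase in length, this yields disjoint simple closed curves. After filling in the puncture, they lie on a torus, so those which are not null-homologous are parallel and primitive. Hence at least \(n\) of them represent \(a\). This shows that \(\ell(na)=n\ell(a)\), and that \(\ell(a)\) is an infimum over connected closed curves.

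A closed curve which is not null-homologous meets a fixed compact subset of \(\Sigma\). By completeness and the Arzel\`a-Ascoli theorem, the infimum is attained by a closed geodesic \(\gamma_a\). It is not multiply covered, as \(a\) is primitive. It has no transverse self-intersection, because resolving one and cutting the resulting corners would strictly decrease the length. So it is simple, which proves (1).

For (2), the geodesics \(\gamma_a\) and \(\gamma_{a'}\) have nonzero intersection number, so they cross transversally. Resolving a crossing and cutting the corners gives a representative of \(a+a'\) of length less than \(\ell(a)+\ell(a')\).
\end{proof}

\subsection{Asymptotic distances}

Fix a primitive \(a\in\Z^2\), and complete it to a basis \((a,b)\). Let \(L_0:\R\to X\) be a unit speed lift of \(\gamma_a\), so that \(L_0(s+\ell(a))=L_0(s)+a\). Put \(L_j:=L_0+jb\) and \(o:=L_0(0)\). The surface \(X/\Z a\) is the infinite cyclic covering of \(\Sigma\) obtained by cutting along \(\gamma_a\). Therefore each line \(L_j\) separates \(X\) into two sides, both invariant under \(a\). One of them, the \emph{positive side}, contains the lines \(L_i\) with \(i>j\), and the other contains those with \(i<j\).

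\begin{defn}
For \(x,y\in X\), let
\[
h(x,y):=\inf_{n\in\Z}\big(d(x,y+na)-n\ell(a)\big).
\]
\end{defn}

By Lemma \ref{closed minimizers}(1), \(d(x,x+na)\geq n\ell(a)\). So \(h(x,x)=0\) and \(|h(x,y)|\leq d(x,y)\). Directly from the definition, \(h\) satisfies the triangle inequality, is invariant under simultaneous translation of both variables, and satisfies \(h(x,y+a)=h(x,y)+\ell(a)\). In particular, it is continuous.

\begin{lem}\label{barrier}
Suppose that \(x\) and \(y\) lie on opposite sides of \(L_j\). Then:
\begin{enumerate}
\item The sequence \(d(x,y+na)-n\ell(a)\) is non-increasing, and converges to \(h(x,y)\) as \(n\to\infty\).
\item For every \(z\in L_j\), we have \(h(x,y)=h(x,z)+h(z,y)\).
\end{enumerate}
\end{lem}
\begin{proof}
A minimizing geodesic from \(x\) to \(y+na\) meets \(L_j\) at some point \(z_n\). Follow it from \(x\) to \(z_n\), then follow \(L_j\) to \(z_n+a\), and then follow the translate by \(a\) of the remaining part. This shows that \(d(x,y+(n+1)a)\leq d(x,y+na)+\ell(a)\), which proves (1).

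Following \(L_j\) forward gives \(h(L_j(s),L_j(s'))\leq s'-s\) for all \(s,s'\). Adding the same inequality with \(s,s'\) exchanged, and using the triangle inequality, we see that equality holds. By the triangle inequality again, \(h(x,L_j(s))-s\) and \(h(L_j(s),y)+s\) do not depend on \(s\). So \(h(x,z)+h(z,y)\) does not depend on \(z\in L_j\). Now
\[
d(x,y+na)-n\ell(a)=d(x,z_n)+d(z_n,y+na)-n\ell(a)\geq h(x,z_n)+h(z_n,y).
\]
Taking the infimum over \(n\) gives one inequality in (2), and the other is the triangle inequality.
\end{proof}

\begin{defn}
Let \(c_a:\Z^2\to\R\) be the homomorphism with \(c_a(a)=\ell(a)\) and \(c_a(b)=h(o,o+b)\).
\end{defn}

This homomorphism may depend on the choices of \(\gamma_a\) and \(b\), which we fix for each \(a\). By Lemma \ref{barrier}(2) and induction on \(j\),
\begin{equation}\label{h is linear}
h(o,o+na+jb)=c_a(na+jb)\qquad\text{for }n\in\Z,\ j\geq0.
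\end{equation}

\begin{prop}\label{surface criterion}
If every real number is at distance less than \(\eps\) from \(c_a(\Z^2)\), then the metric on \(M\) is \(2\eps\)-gapless.
\end{prop}
\begin{proof}
Choose compact sets \(K,K'\subset X\), both surjecting onto \(M\), with \(K\) on the negative side and \(K'\) on the positive side of \(L_0\). This is possible, by translating any compact set which surjects onto \(M\). Let \(p\in K\), \(q\in K'\), and \(j\geq1\). Applying Lemma \ref{barrier}(2) to \(L_0\) and to \(L_j\), and using \eqref{h is linear}, we get
\[
h(p,q+jb)=h(p,o)+h(o,o+jb)+h(o,q)=h(p,q)+jc_a(b).
\]
By Lemma \ref{barrier}(1), it follows that for each fixed \(j\geq1\),
\begin{equation}\label{surface asymptotics}
d(p,q+na+jb)-c_a(na+jb)\longrightarrow h(p,q)\qquad\text{as }n\to\infty.
\end{equation}
By Dini's theorem, the convergence is uniform on \(K\times K'\).

In the circle \(\R/\ell(a)\Z\), the positive multiples of \(c_a(b)\) have the same closure as all of its integer multiples. So by compactness, there is a \(J\) such that every real number is at distance less than \(\eps\) from some \(c_a(na+jb)\) with \(n\in\Z\) and \(1\leq j\leq J\). Apply this to the number \(t-h(p,q)\). Since \(h\) is bounded on \(K\times K'\), the resulting \(n\) tends to infinity with \(t\), uniformly in \(p\) and \(q\). By \eqref{surface asymptotics}, for all large \(t\), the distance \(d(p,q+na+jb)\) differs from \(t\) by less than \(2\eps\).
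\end{proof}

\subsection{Choosing the direction}

It remains to find a class \(a\) to which Proposition \ref{surface criterion} applies.

\begin{lem}\label{supporting}
We have \(c_a(v)\leq\ell(v)\) for all \(v\in\Z^2\). If \(a,a'\) are primitive and linearly independent, then \(c_a\) is not a positive multiple of \(c_{a'}\).
\end{lem}
\begin{proof}
We first show that \(c_a(w)\leq h(o,o+w)\) for all \(w=na+jb\). If \(j\geq0\), this is \eqref{h is linear}. If \(j<0\), then \eqref{h is linear} applies to \(-w\), and
\[
0=h(o,o)\leq h(o,o+w)+h(o+w,o)=h(o,o+w)-c_a(w).
\]
Now let \(v\) be primitive, and let \(x\) lie on a lift of \(\gamma_v\). For all \(m\geq1\),
\[
mc_a(v)\leq d(o,o+mv)\leq m\ell(v)+2d(o,x).
\]
So \(c_a(v)\leq\ell(v)\). By Lemma \ref{closed minimizers}(1), the same holds for all \(v\).

Suppose that \(c_a=\lambda c_{a'}\) with \(\lambda>0\). Evaluating at \(a\) gives \(\ell(a)\leq\lambda\ell(a)\), and evaluating at \(a'\) gives \(\lambda\ell(a')\leq\ell(a')\). So \(\lambda=1\). But then
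\[
\ell(a+a')\geq c_a(a+a')=\ell(a)+\ell(a'),
\]
which contradicts Lemma \ref{closed minimizers}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface theorem}]
Let \(\eps>0\), and let \(e_1,e_2\) be the standard basis of \(\Z^2\). Suppose that the hypothesis of Proposition \ref{surface criterion} fails for \(a\). Then the nonzero subgroup \(c_a(\Z^2)\subset\R\) equals \(\lambda\Z\) for some \(\lambda\geq2\eps\). By Lemma \ref{supporting}, \(|c_a(e_i)|\leq\ell(e_i)\). So \(c_a/\lambda\) is a homomorphism \(\Z^2\to\Z\) whose value on \(e_i\) has absolute value at most \(\ell(e_i)/(2\eps)\). There are only finitely many such homomorphisms.

On the other hand, the classes \(a=e_1+ne_2\) for \(n\in\Z\) are primitive and pairwise linearly independent. By Lemma \ref{supporting}, no two of the corresponding \(c_a\) are positive multiples of each other. Hence Proposition \ref{surface criterion} applies to all but finitely many of these classes, and the metric is \(2\eps\)-gapless. As \(\eps\) was arbitrary, it is gapless, and its wave fronts become dense by Lemma \ref{gapless implies dense}.
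\end{proof}

\end{document}
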